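\documentclass[a4paper]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry, enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Znum}{\mathbb{Z}}
\newcommand{\Rnum}{\mathbb{R}}
\newcommand{\Cnum}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\chr}{char}

\title[Fukaya categories of log symplectic manifolds]{Log Floer cohomology and Fukaya categories for log symplectic manifolds with normal crossings}
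\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchhoff-Lukat defined log Floer cohomology for curves in oriented log symplectic surfaces. We extend it to closed log symplectic manifolds of any dimension whose degeneracy locus has simple normal crossings, and we show that it is the cohomology of an $A_\infty$-category. The Lagrangians are subject to a classical condition excluding bubbles in the symplectic locus. The cohomology is invariant under Hamiltonian isotopy, is computed by a complex generated by intersection points, and satisfies Poincar\'e duality in characteristic two. For a single weakly exact Lagrangian it is isomorphic to log cohomology as a ring.
\end{abstract}

\maketitle

\noindent MSC codes: 53D40, 53D37, 53D17

\noindent Keywords: log symplectic structures, Floer cohomology, Fukaya categories, normal crossings

\tableofcontents

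\section{Introduction}

Log symplectic structures are Poisson structures that are symplectic outside a hypersurface $Z$ and whose inverse has a logarithmic pole there. The hypersurface may be smooth \cite{GMP14} or have normal crossings \cite{GLPR17}; crossings appear as soon as one takes products. A compact Lagrangian transverse to $Z$ is cut by $Z$ into non-compact pieces, and a Floer theory for the Poisson manifold has to put these pieces together again.

For oriented surfaces with smooth $Z$, such a theory was found by Kirchhoff-Lukat \cite{KL25}. Her log Floer complex is combinatorial and is defined over $\Znum_2$. Its differential counts lunes which may pass through $Z$ at a common point of the two curves. She proves that its cohomology is an isotopy invariant, that it is symmetric in the two curves, and that for a single curve it has the dimensions of log de Rham cohomology. Higher dimensions are left open there. Higher operations on surfaces are announced for a sequel, which to our knowledge has not appeared. In higher dimensions, closed holomorphic curves have been studied by Alboresi \cite{Alb17}, and Hamiltonian Floer homology away from $Z$ by Brugu\'es, Miranda and Oms \cite{BMO22}, in both cases for smooth $Z$.

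In this article we construct log Floer cohomology, together with all its higher operations, on every closed log symplectic manifold $(M,Z,\omega)$ with simple normal crossings. We do not assume that $M$ is orientable, that the symplectic leaves in $Z$ are closed, or that the biresidues of $\omega$ vanish. The Lagrangians are required to be \emph{$\nu$-monotone} for a fixed $\nu\geq0$: in $M\setminus Z$ they are weakly exact ($\nu=0$), or monotone with minimal Maslov number at least three. A circle that crosses $Z$ in a surface is always weakly exact. Coefficients are taken in the Novikov field $\Lambda$ over any field $\Bbbk$, with spin structures if $\chr\Bbbk\neq2$.

In Section \ref{sec:geom} we bring $\omega$ and the Lagrangians into cylindrical form near $Z$, and cut $M\setminus Z$ off along Levi-flat walls. In Section \ref{sec:floer} we show that a holomorphic polygon either avoids a wall or lies in it. This lets us glue the Floer theories on the two sides of each hypersurface at chain level.

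\begin{thm*}\textbf{\emph{(Theorem \ref{thm:main})}}
The $\nu$-monotone compact Lagrangians in $(M,Z,\omega)$ are the objects of a cohomologically unital $A_\infty$-category $\cF$ over $\Lambda$, which is independent of all choices up to quasi-equivalence. Hamiltonian isotopic Lagrangians are quasi-isomorphic in $\cF$.
\end{thm*}

In Section \ref{sec:prop} we study the cohomology $HF(L_0,L_1)$ of the morphism complexes.

\begin{thm*}\textbf{\emph{(Theorems \ref{thm:ring}, \ref{thm:points}, \ref{thm:dual} and Proposition \ref{prop:surf})}}
\begin{enumerate}[label=(\roman*)]
\item If $L$ is weakly exact, there is a ring isomorphism $HF(L,L)\cong H^\bullet(L,\log Z;\Bbbk)\otimes\Lambda$. For $\Bbbk=\Rnum$, the first factor is the log de Rham cohomology ring of $L$.
\item If $L_0,L_1$ are transverse in $M$, then $HF(L_0,L_1)$ is the cohomology of a complex with basis $L_0\cap L_1$, the points in $Z$ included.
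\item If $\chr\Bbbk=2$, then $HF(L_0,L_1)$ is dual to $HF(L_1,L_0)$.
\item For circles crossing a smooth $Z$ in an oriented surface, and $\Bbbk=\Znum_2$, setting the Novikov parameter to $1$ in our complex gives the log Floer complex of \cite{KL25}.
\end{enumerate}
\end{thm*}

Several ingredients have precedents. Cylindrical almost complex structures and a maximum principle near a smooth $Z$ appear in \cite{Alb17,BMO22}. The use of intersection points in a distinguished fibre, to which polygons can be confined, is modelled on Seidel's treatment of Lefschetz fibrations \cite{Sei12} and on the bottlenecks of Biran and Cornea \cite{BC14}. Our Stokes argument is a variant of the integrated maximum principle of \cite{AS10}. Generators shared by several components also occur in the Floer theory of trivalent configurations of spheres \cite{AEK21}.

We take the analysis of holomorphic curves in an ordinary symplectic manifold from the literature. We use \cite[Sections 8--12]{Sei08} for Fredholm theory, gluing, orientations and the inductive choice of perturbation data, \cite{Sik94} for monotonicity and compactness in bounded geometry, and \cite{FHS95} for injective points of strips. What we have to prove is that this analysis is compatible with the walls.

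\section{Log symplectic manifolds with normal crossings}\label{sec:geom}

Let $M$ be a closed manifold of dimension $2n$, and let $Z=Z_1\cup\dots\cup Z_\ell$ be a union of closed embedded hypersurfaces in general position. Put $X=M\setminus Z$. For $I\subset\{1,\dots,\ell\}$ let $Z_I=\bigcap_{i\in I}Z_i$, with $Z_\emptyset=M$, and let $Z_I^\circ$ be the set of points of $Z_I$ on no further hypersurface.

The log tangent bundle $TM(-\log Z)$ is locally spanned by the fields $x_i\partial_{x_i}$, where $x_i$ defines $Z_i$, and the remaining coordinate fields. We fix a \emph{log symplectic form} $\omega$, that is, a closed non-degenerate two-form on this bundle. Vanishing and sizes of log tensors always refer to this bundle. A metric on it makes $X$ a complete manifold of bounded geometry. Hamiltonians are smooth, possibly time-dependent, functions on $M$.

\subsection{Collars}

A \emph{system of collars} consists of tubular neighbourhoods $U_i=\{\abs{x_i}<1\}$ of the $Z_i$, with fibre norms $\abs{x_i}$ and fibrewise multiplications $m^i_t$, $\abs t\leq1$. For $i\neq j$ we require that $m^i$ commutes with $m^j$ and preserves $\abs{x_j}$ on $U_i\cap U_j$. Such systems exist by the usual inductive construction of compatible tubular neighbourhoods, and we shrink them freely. The action of $m^i_t$ on the log tangent bundle extends smoothly to $t=0$.

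A function, log tensor or submanifold is \emph{$i$-invariant} if near $Z_i$ it is invariant under all $m^i_t$ with $t\neq0$. It is \emph{cylindrical} if it is $i$-invariant for every $i$. Fix a non-increasing function $\chi$ which is $1$ near $0$ and vanishes near $[1,\infty)$. Composition with the commuting maps $p\mapsto m^i_{1-\chi(\abs{x_i}/\varepsilon)}(p)$ makes any function $i$-invariant for any chosen set of indices $i$. Hence there are invariant partitions of unity, and invariant functions on invariant submanifolds have invariant extensions.

If a closed log form $\eta$ vanishes along $Z_i$, then near $Z_i$
\begin{equation}\label{eq:prim}
\eta=d\beta,\qquad \beta=\int_0^1 (m^i_t)^*\bigl(\iota_{x_i\partial_{x_i}}\eta\bigr)\frac{dt}{t}.
\end{equation}
The primitive $\beta$ vanishes along $Z_i$, and it is $j$-invariant whenever $\eta$ is.

\begin{lem}\label{lem:collar}
\begin{enumerate}[label=(\roman*)]
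\item There is a system of collars for which $\omega$ is cylindrical.
\item Given two such systems $m,m'$, there is a Hamiltonian diffeomorphism which conjugates $m^i$ to $m'^i$ near $Z_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $\omega$ is $j$-invariant for $j<i$, and write $\omega-(m^i_0)^*\omega=d\beta$ by \eqref{eq:prim}. The form $d(\chi(\abs{x_i}/\varepsilon)\beta)$ has size $O(\varepsilon)$. Subtracting it from $\omega$ gives a log symplectic form which is $j$-invariant for $j\leq i$. By Moser's argument it is isomorphic to $\omega$, and we pull the collars back.

(ii) Suppose that $m^j=m'^j$ near $Z_j$ for $j<i$. The symplectic maps $\psi_t=(m'^i_t)^{-1}m^i_t$ are defined near $Z_i$ and extend smoothly to $t\in[0,1]$. Indeed, in coordinates with $m'^i_t(x,y)=(tx,y)$ we have $m^i_t(x,y)=(txA,B)$, with $A,B$ smooth in $(t,x,y)$ and $A=1$, $B=y$ at $x=0$. So $\psi_t=(xA,B)$. We have $\psi_1=\mathrm{id}$ and $\psi_0m^i_s=m'^i_s\psi_0$.

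The generator of $\psi_t$ vanishes along $Z_i$. By \eqref{eq:prim} it has a Hamiltonian, which is $j$-invariant for $j<i$. Cut this off by a function of $\abs{x_i}$. The resulting flow makes the two systems agree for all $j\leq i$.
\end{proof}

From now on $\omega$ and an auxiliary log metric are invariant under $m^i$ on all of $U_i$. We write
\[
r_i=-\log\abs{x_i},\qquad V_i=-x_i\partial_{x_i},\qquad \alpha_i=\iota_{V_i}\omega,\qquad \sigma_i=m^i_{-1}.
\]
The forms $\alpha_i$ are closed. The reflections $\sigma_i$ are symplectic, commute, and have no fixed points in $X$. The \emph{biresidues} $c_{ij}=\omega(V_i,V_j)$ are locally constant on $U_i\cap U_j$.

\subsection{Compact Lagrangians and Hamiltonian isotopies}

\begin{defn}
A \emph{Lagrangian} is a closed $n$-dimensional submanifold $L\subset M$ which is transverse to every $Z_I$ and Lagrangian in $X$. We put $L_I=L\cap Z_I$. For $\nu\geq0$, we call $L$ \emph{$\nu$-monotone} if every disc in $X$ with boundary on $L\cap X$ has area $\nu$ times its Maslov index and if, in the case $\nu>0$, no such disc has Maslov index $1$ or $2$. For $\nu=0$ we say \emph{weakly exact}.
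\end{defn}

If $\chr\Bbbk\neq2$, a Lagrangian comes with an orientation and a spin structure on its log tangent bundle, and all complexes are $\Znum_2$-graded. In characteristic two we ignore signs and gradings. Along $L\cap Z_i$ the log tangent bundle of $L$ is isotropic and contains $V_i$, so $c_{ij}=0$ on $L\cap Z_i\cap Z_j$.

\begin{lem}\label{lem:lag}
\begin{enumerate}[label=(\roman*)]
\item Every Lagrangian is Hamiltonian isotopic to a cylindrical one.
\item Hamiltonian isotopic cylindrical Lagrangians are related by the flow of a cylindrical Hamiltonian.
\item A cylindrical Lagrangian $L$ has a neighbourhood isomorphic to a neighbourhood of the zero section in its log cotangent bundle, such that near $Z_i$ the maps $m^i_t$ are cotangent lifts.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $L$ is $j$-invariant for $j<i$. By transversality, $(m^i_t)^{-1}(L)$, $t\in[0,1]$, is a smooth family of Lagrangians near $Z_i$. It joins an $i$-invariant Lagrangian to $L$, and all its members meet $Z_i$ in $L\cap Z_i$. Its derivative is therefore a closed log one-form vanishing along $Z_i$, and has a primitive vanishing there. Extend this to a function $H_t$ which vanishes on $Z_i$ and is $j$-invariant for $j<i$. The flow of $\chi(\abs{x_i}/\varepsilon)H_t$ from $t=1$ to $t=0$ makes $L$ $j$-invariant for all $j\leq i$. It moves points by $O(\varepsilon)$.

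(ii) This procedure works in compact families, and can be taken to be trivial on the two end members if these are already cylindrical. So the isotopy can be replaced by one through cylindrical Lagrangians. Its generating functions on these Lagrangians are smooth and have cylindrical differentials. Hence they are cylindrical, and we extend them cylindrically.

(iii) Follow the usual proof of the neighbourhood theorem, which applies to log forms \cite{KL19,LLSS22}, starting from a cylindrical compatible complex structure on $TM(-\log Z)$. The normal exponential map, the fibrewise homotopy operator and the Moser flow then all commute with $m^i_t$ near $Z_i$.
\end{proof}

\begin{rmk}\label{rmk:rel}
The constructions in Lemmas \ref{lem:collar}(i) and \ref{lem:lag} are local. On a compact part of a chart in which $\omega$, the collars and $L$ are those of a standard log cotangent bundle and its zero section, we can arrange that they change nothing.
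\end{rmk}

\subsection{Truncations}

We want to cut $X$ off along level sets of the $r_i$. Where $c_{ij}\neq0$, we first bend these level sets apart. Choose a smooth $\psi\geq0$ with $\psi(r)=0$ for $r\leq\frac12$ and $\psi(r)=r$ for $r\geq1$. On $U_i\cap X$ put
\[
\hat r_i=r_i-\sum_j\psi(r_j),
\]
where the $j$-th term is included only on those components of $U_i\cap U_j$ on which $c_{ij}\neq0$. If $\hat r_i,\hat r_j>1$ at some point, then $c_{ij}=0$ there, since otherwise $\hat r_i+\hat r_j\leq0$.

\begin{defn}\label{def:trunc}
A \emph{truncation} $\rho$ is a collection of functions
\[
\rho_i=a(\hat r_i-h_i-R).
\]
Here $R\geq2$, each $h_i\geq0$ is smooth on $M$ and invariant under $m^j$ on $\{r_j>R-1\}$ for all $j$, and $a>0$ satisfies $a\sum_{i<j}\sup\abs{\{\hat r_i-h_i,\hat r_j-h_j\}}\leq\frac12$. We put $\rho_i=-\infty$ outside $U_i$, and
\[
W=\{p\in X\mid \rho_i(p)\leq0\text{ for all }i\},\qquad \varphi_i=d\rho_i+\ii\alpha_i .
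\]
The $i$-th \emph{wall} is $W\cap\{\rho_i=0\}$. ``Near the $i$-th wall'' means on $\{\abs{\rho_i}<\delta\}$ for some $\delta>0$.
\end{defn}

The Poisson brackets above are bounded because $d\hat r_i$ is a smooth log form. The reflection $\sigma_i$ preserves the $i$-th wall, and all $\rho_j$ near it. If some biresidue is non-zero, $W$ is not compact.

Wherever $\rho_i>-a$ for all $i\in I$, the biresidues with indices in $I$ vanish, and so
\begin{equation}\label{eq:dual}
\varphi_i(V_j)=a\delta_{ij}\qquad(i,j\in I).
\end{equation}
It follows that $D_I=\bigcap_{i\in I}\ker\varphi_i$ is a symplectic subbundle of corank $2\abs I$. It is tangent to a foliation of the intersection of the walls in $I$, whose leaves need not be closed. The $\varphi_i$ identify the symplectic complement of $D_I$ with $\Cnum^I$, and on this complement
\[
\omega=a^{-1}\sum_i d\rho_i\wedge\alpha_i+\sum_{i<j}\pm\{\hat r_i-h_i,\hat r_j-h_j\}\,\alpha_i\wedge\alpha_j .
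\]
By the condition on $a$, this form uniformly tames the complex structure of $\Cnum^I$.

We call an almost complex structure $J$ on $X$ \emph{adapted} to $\rho$ if it is uniformly tame with bounded derivatives and if, near the $i$-th wall, it is $\sigma_i$-invariant and $\varphi_i\circ J=\ii\varphi_i$.

\begin{lem}\label{lem:J}
Adapted almost complex structures exist, also for families of truncations, and any two of them are joined by a canonical path of adapted structures.
\end{lem}

\begin{proof}
We use S\'evennec's Cayley transform \cite{Aud94}. For tame $J_0,J_1$ put $A=(J_0+J_1)^{-1}(J_0-J_1)$. Then $AJ_0=-J_0A$ and $J_1(1+A)=J_0(1-A)$. For $v\neq0$ the function $t\mapsto\omega((1+tA)v,J_0(1-tA)v)$ is concave and positive at $t=0,1$. So $J_t=(1+tA)J_0(1+tA)^{-1}$ is a path of tame structures, with uniform bounds. If $\varphi_i$ is complex linear for $J_0$ and $J_1$, then $\varphi_iA=0$, so it is complex linear for every $J_t$. Invariance under $\sigma_i$ is preserved too.

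Near the intersection of the walls in $I$, take the compatible structure on $D_I$ determined by the metric and the structure of $\Cnum^I$ on its complement. Patch these together using the paths above and cut-off functions of the $\rho_i$.
\end{proof}

A truncation is \emph{deep} for a cylindrical object if that object is invariant under $m^j$ on $\{r_j>R-1\}$ for all $j$. If it is deep for $L$, then $L\cap W$ is the compact manifold with corners obtained by removing open collars of the $L\cap Z_i$ from $L$. Glue each of its walls to itself by $\sigma_i$, and call the result $\hat L$. This is a closed manifold diffeomorphic to $L$, and the image $\hat L_I$ of the intersection of the walls in $I$ corresponds to $L_I$.

\section{Log Floer cohomology and the Fukaya category}\label{sec:floer}

Until Theorem \ref{thm:main}, all Lagrangians are cylindrical and $\nu$-monotone.

\subsection{The Floer equation}

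Identify a neighbourhood of $L$ with part of its log cotangent bundle as in Lemma \ref{lem:lag}, with projection $\pi$ and $\omega=\sum dq\wedge dp$. A truncation \emph{fits} $L$ if it is deep for $L$ and this identification, and if $\rho_i=\rho_i\circ\pi$ near the $i$-th wall in a neighbourhood of $L$. Such truncations exist. Indeed, $\hat r_i-\hat r_i\circ\pi$ is smooth and cylindrical near $L\cap Z_i$, and we can take $h_i$ to be a cylindrical extension of it plus a constant.

A \emph{tilt} of $L$ is a small function $f$ on a neighbourhood of $L\cap W$ in $L$ such that, for a constant $\lambda>0$,
\[
\sigma_i^*f=f\quad\text{and}\quad V_if=\lambda\rho_i\quad\text{near the $i$-th wall}.
\]
An example is a sum of cut-offs of the functions $\lambda\rho_i^2/2a$. Put $L^f=\gr(-df)$. The momentum $\theta_i=p(V_i)$ is a primitive of $\alpha_i$, and $\theta_i=-\lambda\rho_i$ on $L^f$ near the $i$-th wall.

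\begin{defn}
A \emph{Floer datum} for $(L_0,L_1)$ consists of a truncation which is deep for $L_0$ and fits $L_1$, a tilt $f$ of $L_1$ such that $L_1^f$ is transverse to $L_0$ in $W$, and a path $J_t$ of adapted almost complex structures. Its \emph{generators} are the finitely many points of $L_0\cap L_1^f\cap W$.
\end{defn}

Floer data exist. At an intersection point on the walls in $I$, the forms $\varphi_i$ map the two tangent spaces onto the transverse subspaces $\Rnum^I$ and $(1-\ii\lambda)\Rnum^I$. So only transversality within the leaf of $D_I$ is needed. Sard's theorem provides it if we perturb $f$ on the strata of $L_1\cap W$ in order of increasing dimension.

Let $S$ be a disc with boundary punctures and strip-like ends, at most one of them outgoing, and with a Floer datum at each end. The outgoing end is $(-\infty,0]\times[0,1]$. On every end the first Lagrangian lies along $t=0$ and the tilted one along $t=1$. A \emph{perturbation datum} consists of truncations $\rho_z$ and adapted $J_z$ for $z\in S$, Lagrangians $L_z$ for $z\in\partial S$, and an inhomogeneous term $Y$. These agree with the Floer data on the ends and satisfy the following conditions.

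\begin{enumerate}[label=(P\arabic*)]
\item Locally on $\partial S$ we have $L_z=L^{\tau(z)}$, for a smooth function $\tau$ and a family $L^\tau$ of one of two kinds. Either $L^\tau$ is obtained by a cylindrical Hamiltonian flow, and $\rho_z$ is deep for the family and its Hamiltonian. Or $L^\tau=\gr(-\tau\,df)$, $0\leq\tau\leq1$, for a tilt $f$, and $\rho_z$ is the truncation belonging to $f$.
\item $Y$ is a compactly supported one-form on $S$ with values in $C^\infty$-bounded vector fields on $X$. Near the $i$-th wall it is $\sigma_i$-invariant and $\varphi_i(Y)=-d_S\rho_i$, where $d_S$ is the derivative in $z$.
\end{enumerate}

These data have the extension property needed in inductive constructions. Suppose they are given near a closed subset of a family of discs, with relatively compact complement. Moving away from that subset, first switch off the tilts, then increase $R$, then decrease $a$, and then interpolate the $h_i$ linearly to $0$. Extend $J$ by Lemma \ref{lem:J}. The condition on $Y$ is affine, and by \eqref{eq:dual} it is solved by $-a^{-1}\sum_i\chi(\abs{\rho_i}/a)\,d_S\rho_i\otimes V_i$.

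We consider maps $u\colon S\to X$ converging to generators at the ends, with
\begin{equation}\label{eq:floer}
(du-Y)^{0,1}=0,\qquad u(z)\in L_z\ \text{ for }z\in\partial S,\qquad \rho_{i,z}(u(z))<\delta\ \text{ for all }i.
\end{equation}
Here $\delta>0$ is so small that all conditions imposed near the $i$-th wall hold on $\{\abs{\rho_i}<\delta\}$, and that enlarging $W$ by $\delta$ adds no intersection points. We abbreviate $\rho_{i,z}(u(z))$ to $\rho_i\circ u$, and say that $u$ lies in $W$ if all these functions are non-positive.

On the total space of a family $L^\tau$ as in (P1), the pullback of $\omega$ is $-d(k\,d\tau)$, where $k$ is $f$ or, up to sign, the Hamiltonian. Hence
\[
E(u)=\int_Su^*\omega+\int_{\partial S}k(u)\,d\tau
\]
is constant in continuous families and additive under gluing. Since $k$ and $Y$ are bounded and $J$ is uniformly tame, an upper bound on $E(u)$ gives one on $\int\abs{du}^2$.

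\subsection{Solutions and walls}

Let $u$ solve \eqref{eq:floer}. On the set where $\rho_i\circ u>-\delta$, (P2) gives
\begin{equation}\label{eq:hol}
d(\rho_i\circ u)+\ii\,u^*\alpha_i=\varphi_i(du-Y).
\end{equation}
The left side is closed and the right side is complex linear, so this is a holomorphic one-form. On the same set, (P1) gives
\begin{equation}\label{eq:bdy}
u^*\alpha_i=d(\kappa\cdot\rho_i\circ u)\quad\text{along }\partial S.
\end{equation}
Here $\kappa=-\tau\lambda$ for a family of the second kind. For a family of the first kind $\kappa=0$, because $\alpha_i$ vanishes on cylindrical Lagrangians and on the vector fields of cylindrical Hamiltonians. Note that $d\kappa$ has compact support.

\begin{prop}\label{prop:wall}
For each $i$, exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\rho_i\circ u<0$ on all of $S$;
\item $\rho_i\circ u=0$ and $u^*\alpha_i=0$ on all of $S$;
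\item $\rho_i\circ u>0$ on the interior of $S$.
\end{enumerate}
If $S$ has an outgoing end, then (c) does not occur, so $u$ lies in $W$. If moreover the output lies on the $i$-th wall, then (b) holds.
\end{prop}

\begin{proof}
Write $v=\rho_i\circ u$. By \eqref{eq:hol}, $v$ is harmonic where $v>-\delta$. Its limits at the ends are non-positive.

Suppose that $v$ is positive somewhere and (c) fails. Then the frontier of $\{v>0\}$ contains an interior point of $S$. Near it $v$ is a non-constant harmonic function, so its zero set contains an arc of regular points. Hence $\int_{v=\varepsilon}\abs{dv}$ stays bounded away from $0$ as $\varepsilon\to0^+$. On the other hand, let $\varepsilon>0$ be a regular value of $v$ and of $v|_{\partial S}$. The surface $\Sigma=\{v\geq\varepsilon\}$ is compact, and $u^*\alpha_i$ is closed on it. Stokes' theorem, \eqref{eq:hol} and \eqref{eq:bdy} give
\[
\int_{v=\varepsilon}\abs{dv}=\int_{\partial S\cap\Sigma}d(\kappa v)=\varepsilon\int_{\partial S\cap\Sigma}d\kappa\leq\varepsilon\int_{\partial S}\abs{d\kappa}.
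\]
This is a contradiction. So either (c) holds or $v\leq0$.

Suppose that $v\leq0$ and $v(z)=0$. If $z$ is an interior point, then $v$ vanishes near $z$ by the maximum principle. If $z\in\partial S$, the tangential derivative of $v$ vanishes at $z$. By \eqref{eq:bdy} and \eqref{eq:hol} the normal derivative vanishes too, so $v$ vanishes near $z$ by Hopf's lemma. As $S$ is connected, (a) or (b) holds.

Finally, suppose that the output lies on the $i$-th wall, as it must in case (c). Far out on the outgoing end, let $\theta$ be the primitive of $u^*\alpha_i$ with limit $0$. Then $v+\ii\theta$ is holomorphic, $\theta(s,0)=0$ and $\theta(s,1)=-\lambda v(s,1)$. Therefore
\[
\frac{d}{ds}\int_0^1v(s,t)\,dt=-\lambda v(s,1).
\]
We have shown that $v$ does not change sign. So $\int_0^1\abs v\,dt$ is non-increasing in $s$, and it tends to $0$ as $s\to-\infty$. It thus vanishes, and we are in case (b).
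\end{proof}

Restricting \eqref{eq:floer} to maps which satisfy (b) for all $i\in I$ gives the \emph{leafwise problem} for $I$. Its linearisation $D^I_u$ is the restriction of the full linearisation $D_u$ to sections of $u^*D_I$. For families of domains or data, the parameters are included in both operators.

\begin{lem}\label{lem:reg}
Let $u$ be a solution in $W$, and let $I$ be the set of walls containing it.
\begin{enumerate}[label=(\roman*)]
\item The quotient of $D_u$ by $D_u^I$ is a sum of $\abs I$ copies of the operator $\bar\partial$ on functions $w$ with $\Imp w=\kappa\Rep w$ along $\partial S$. If $S$ has an outgoing end, this operator is invertible. Otherwise it is onto, and its kernel is spanned by a function with $\Rep w>0$.
\item For generic data, $D^I_u$ is onto for every $u$, and hence so is $D_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The identity \eqref{eq:hol} holds for all maps near $u$. Linearising its $(0,1)$-part gives $\bar\partial(\varphi_i\xi)=\varphi_i(D_u\xi)$. Also $(\varphi_i)_{i\in I}$ maps $TL_z$ onto $(1+\ii\kappa)\Rnum^I$. This identifies the quotient.

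Grade the boundary lines by their angle $\arctan\kappa\in(-\frac\pi2,\frac\pi2)$. At each end the two lines are $\Rnum$ and $(1-\ii\lambda)\Rnum$, and this pair has degree $0$. By the index formula \cite[Section 11]{Sei08}, the index is $0$ with an outgoing end and $1$ without one. The proof of Proposition \ref{prop:wall} applies to any $w$ in the kernel, with $v=\Rep w$. With an outgoing end it gives $w=0$. Without one, it shows that $\Rep w$ has no zero unless $w=0$, so the kernel has dimension at most one.

(ii) We use descending induction on $\abs I$. By Proposition \ref{prop:wall}, no point of $u$ lies on a wall outside $I$. Away from those walls we may add to $Y$ any $D_I$-valued term that is invariant under the $\sigma_i$, $i\in I$. These reflections generate a freely acting group, and the graph of $u$ meets each of its orbits at most once. So the added term can be prescribed freely along $u$ near a point of $S$, and the usual Sard--Smale argument applies to $D^I_u$.

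For non-constant strips we instead vary $J_t$ on $D_I$, and apply the theorem on injective points \cite{FHS95} to the image of $u$ in the quotient by the same free action. Constant strips are regular by transversality.
\end{proof}

\begin{lem}\label{lem:cpt}
For generic data, the spaces of solutions in $W$ of dimension at most one and with $E$ bounded above are compact up to breaking and degeneration of the domain. If $S$ has an outgoing end, the solutions obtained by gluing broken solutions in $W$ lie in $W$.
\end{lem}

\begin{proof}
The boundary values lie in a compact subset of $X$, which has bounded geometry. Apply the monotonicity lemma \cite{Sik94} to $u$ where $Y=0$, and to the graph of $u$ near the support of $Y$. This bounds the diameter of the image in terms of $E$. So Gromov compactness applies, and limits lie in the closed set $W$.

Bubbles lie in $X$. For $\nu=0$ there are none. For $\nu>0$ we argue as in \cite{Oh93}: removing the bubbles lowers the expected dimension by at least three, which is impossible by Lemma \ref{lem:reg}. Finally, glued solutions are $C^0$-close to the broken ones. So they satisfy \eqref{eq:floer}, and Proposition \ref{prop:wall} applies to them.
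\end{proof}

\subsection{Gluing across the degeneracy locus}\label{sec:glue}

Let $\Lambda$ be the field of series $\sum_j a_jT^{e_j}$ with $a_j\in\Bbbk$, $e_j\in\Rnum$ and $e_j\to\infty$. Choose a generic Floer datum for each pair of Lagrangians, and then consistent generic perturbation data as in \cite[Section 9]{Sei08}. Let $\cC(L_0,L_1)$ be the $\Lambda$-vector space spanned by the generators, or by their orientation lines if $\chr\Bbbk\neq2$. Define $\mu^d$ by counting isolated solutions with $d$ inputs and one output, modulo translation if $d=1$, with weights $\pm T^{E(u)}$. By Lemmas \ref{lem:reg} and \ref{lem:cpt}, $\cC$ is an $A_\infty$-category. So far the components of $X$ do not interact.

Let $\cK_i\subset\cC$ be spanned by the generators which do not lie on the $i$-th wall. By Proposition \ref{prop:wall}, a solution with output on this wall lies in it, together with all its inputs. So $\cK_i$ is an $A_\infty$-ideal, and the operations of $\cC/\cK_i$ count solutions in the wall.

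All data are $\sigma_i$-invariant near this wall. This includes the orientations and spin structures, because near $Z_i$ the log tangent bundle of $L$ is pulled back from $L\cap Z_i$. Hence $\sigma_i$ acts on $\cC/\cK_i$ by a strict involution, and these involutions commute on the common quotients. It follows that
\[
\cA=\{c\in\cC\mid\text{for each $i$, the image of $c$ in $\cC/\cK_i$ is $\sigma_i$-invariant}\}
\]
is an $A_\infty$-subcategory. A generator lying on exactly $j$ walls has an orbit of $2^j$ points under the corresponding reflections, and the orbit sums form a basis of $\cA$. The quotient
\[
\cA_I=\cA\Big/\sum_{i\in I}(\cK_i\cap\cA)
\]
has as its basis the orbits which lie on all the walls in $I$.

\begin{defn}\label{def:F}
Let $\Lambda[\epsilon]$ be the exterior algebra on odd generators $\epsilon_1,\dots,\epsilon_\ell$. The \emph{log Fukaya category} is
\[
\cF=\bigl(\cA\otimes\Lambda[\epsilon]\bigr)\Big/\sum_i(\cK_i\cap\cA)\otimes\epsilon_i\Lambda[\epsilon]\;=\;\bigoplus_I\cA_I\,\epsilon_I,
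\]
where $\epsilon_I=\prod_{i\in I}\epsilon_i$. The \emph{log Floer cohomology} $HF(L_0,L_1)$ is the cohomology of $\cF(L_0,L_1)$.
\end{defn}

The variable $\epsilon_i$ plays the role of $d\log\abs{x_i}$. Theorem \ref{thm:points} will show that the summand $\cA_I\epsilon_I$ accounts for the intersection points in $Z_I^\circ$. A Lagrangian which is not cylindrical becomes an object by the choice of a cylindrical representative of its Hamiltonian isotopy class.

\begin{thm}\label{thm:main}
Let $(M,Z,\omega)$ be a closed log symplectic manifold with simple normal crossings, and let $\nu\geq0$. Then $\cF$ is a cohomologically unital $A_\infty$-category whose objects are the $\nu$-monotone Lagrangians. Up to quasi-equivalence it is independent of all choices. Hamiltonian isotopic Lagrangians are quasi-isomorphic in $\cF$. In particular, $HF(L_0,L_1)$ depends only on the Hamiltonian isotopy classes of $L_0$ and $L_1$.
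\end{thm}

\begin{proof}
The tensor product of an $A_\infty$-category with a graded commutative algebra is an $A_\infty$-category. The subspace by which we divide is an ideal, since each $\cK_i$ is. This proves the $A_\infty$-relations.

The discussion before Definition \ref{def:F} applies to every family of discs with one outgoing end. The operation defined by such a family has output in $\cK_i$ if one input is in $\cK_i$, and it commutes with $\sigma_i$ modulo $\cK_i$. So it induces an operation on $\cF$, and the relations coming from one-dimensional moduli spaces hold in $\cF$.

Let $L^\tau$, $0\leq\tau\leq1$, be obtained by a cylindrical Hamiltonian flow. The disc with one outgoing end, no inputs and this family along its boundary defines a cocycle in $\cA(L^0,L^1)$. Consider first a constant family. Gluing this disc into an input of $\mu^2$ gives a strip whose datum is homotopic to the translation-invariant one. So the cocycle is a cohomological unit. For a general family, the product with the cocycle of the reversed family corresponds to running through the family and back. Contracting the function $\tau$ shows that this product is cohomologous to the unit, in either order. Together with Lemma \ref{lem:lag}(ii), this proves Hamiltonian invariance.

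For independence of choices we use the doubling argument of \cite[Section 10]{Sei08}. Suppose two sets of choices are given. After transporting one of them by the Hamiltonian diffeomorphism of Lemma \ref{lem:collar}(ii), the two systems of collars have the same maps $m^i$ near $Z_i$. The two versions of $\hat r_i$ then differ near $Z_i$ by a smooth cylindrical function, which can be absorbed into $h_i$. So for large $R$ both systems admit the same truncations near the walls. Since our interpolations pass through large $R$, we can extend the two sets of data to a category whose set of objects is the disjoint union of the two given sets. By the previous paragraph, the two copies of each Lagrangian are quasi-isomorphic in it. Hence both full embeddings are quasi-equivalences.
\end{proof}

\section{Properties of log Floer cohomology}\label{sec:prop}

\subsection{A single Lagrangian}

Define the \emph{log cohomology} of $L$ to be
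\[
H^\bullet(L,\log Z;\Bbbk)=\bigoplus_IH^{\bullet-\abs I}(L_I;\Bbbk)\,\epsilon_I .
\]
To multiply $b\,\epsilon_I$ and $b'\epsilon_{I'}$, restrict $b,b'$ to $L_{I\cup I'}$ and use the cup product and the exterior product.

For $\Bbbk=\Rnum$ this is the log de Rham cohomology ring. Additively, that is the Mazzeo--Melrose theorem for normal crossings \cite[A.24]{GLPR17}. The isomorphism replaces $\epsilon_i$ by $d(\chi(\abs{x_i}/\varepsilon)\log\abs{x_i})$, and $b$ by the pullback along the collars of a cylindrical representative. For small $\varepsilon$ these forms multiply by the stated rule.

\begin{thm}\label{thm:ring}
If $L$ is weakly exact, then $HF(L,L)\cong H^\bullet(L,\log Z;\Bbbk)\otimes\Lambda$ as rings.
\end{thm}

\begin{proof}
We adapt the Piunikhin--Salamon--Schwarz construction \cite{PSS96}; see \cite{Zap15} for the Lagrangian version with signs and products. It suffices to find ring isomorphisms $H^\bullet(L_I;\Lambda)\to H(\cA_I(L,L))$ which commute with the restriction and quotient maps. All data below use the truncation of the Floer datum for $(L,L)$.

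Choose a metric on $\hat L$ which is a product near each wall, and a Morse function which near the $i$-th wall is $\rho_i^2$ plus a function of the other variables. The Morse differential follows the ascending flow. A flow line which meets a wall or ascends to it lies in it. The ascending manifold of a critical point on a wall is transverse to that wall. So the Morse--Smale condition can be achieved stratum by stratum. Applied to the Morse complex of $L\cap W$, the procedure of Section \ref{sec:glue} gives the Morse complexes $CM(\hat L_I)$, and the quotient maps induce restriction in cohomology.

Define $\Psi(q)$ by counting solutions on a disc with one outgoing end which send a fixed boundary point, where the tilt is switched off, to the ascending manifold of $q$. If the output lies on a wall, then so does the solution, and so does $q$. The constraint is then transverse to the wall, so regularity reduces to the leafwise problem as in Lemma \ref{lem:reg}. We obtain chain maps
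\[
\Psi_I\colon CM(\hat L_I)\to\cA_I(L,L)
\]
which commute with the quotient maps. They preserve units. The usual cobordism showing that they are multiplicative involves only ascending flow trees and discs with one outgoing end. So it is compatible with the walls for the same reason.

To show that $\Psi_I$ is a quasi-isomorphism, filter both sides by the number of walls on which a generator lies. The associated graded complexes split according to the exact set $I'\supset I$ of these walls. On such a summand, $\Psi_I$ counts solutions of the leafwise problem for $I'$. Define a map $\Phi$ in the other direction by counting leafwise solutions with one incoming end and a boundary point on a descending manifold.

Consider the configurations that define $\Phi$ and the usual homotopies from $\Phi\Psi$ and $\Psi\Phi$ to the identity, together with their broken limits. Follow such a configuration from its input to its output. Each disc in it has an input, or a boundary point, which is off all walls outside $I'$. By Proposition \ref{prop:wall} the whole disc, and its output if it has one, is off these walls. An ascending flow line which starts off a wall stays away from it. So these moduli spaces never reach the remaining walls, and they break only at generators of the same summand. By weak exactness, the unperturbed discs without punctures at the end of the first homotopy are constant.

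Hence the usual argument shows that $\Phi$ is a homotopy inverse on this summand. All maps and homotopies commute with the reflections in $I'$, so this remains true on invariants. As the filtration is finite, $\Psi_I$ is a quasi-isomorphism.
\end{proof}

\begin{ex}
On $T^4$ take $\omega=\frac{dx}{\sin x}\wedge(d\theta_1+\sqrt2\,d\theta_2)+d\theta_2\wedge d\theta_3$. The symplectic leaves in each component of $Z$ are dense. The torus $L=\{\theta_1=\theta_2=0\}$ is weakly exact and meets $Z$ in two circles, so $HF(L,L)$ has dimension $8$. Now take the product with the circle $\{y=\frac\pi2\}$ in $(T^2,\frac{dx\wedge dy}{\sin x\sin y})$. This gives a Lagrangian which passes through corners of the degeneracy locus, in a manifold with non-zero biresidues. Its log Floer cohomology has dimension $32$.
\end{ex}

\subsection{Intersection points and duality}

\begin{thm}\label{thm:points}
Let $L_0,L_1$ be $\nu$-monotone Lagrangians which are transverse in $M$. Then $H(\cA_I(L_0,L_1))$ is the cohomology of a complex with basis $L_0\cap L_1\cap Z_I^\circ$. Hence $HF(L_0,L_1)$ is the cohomology of a complex with basis $L_0\cap L_1$.
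\end{thm}

We use a standard algebraic fact. Let $\Lambda_0\subset\Lambda$ be the local ring of series with non-negative exponents, and consider a free differential $\Lambda_0$-module of finite rank. By splitting off acyclic summands of rank two, one obtains a homotopy equivalent one whose rank is the dimension of the cohomology of its reduction modulo the maximal ideal. Applied to mapping cones, this shows that a chain map is a quasi-isomorphism if its reduction is.

\begin{proof}
\emph{Normal form.} Let $p\in L_0\cap L_1$ and $I(p)=\{i\mid p\in Z_i\}$. Near $p$, identify $M$ with the log cotangent bundle of $L_0$, choosing the fibres transverse to $L_1$ in the log tangent bundle. Then $L_1$ is the graph of a closed log one-form vanishing at $p$. Its residues vanish, so $L_1=\gr(-dG)$ with $G$ smooth and $G(p)=0$. Transversality means that $G|_{Z_{I(p)}}$ has a non-degenerate critical point at $p$ and that $\partial G/\partial x_i\neq0$ at $p$ for $i\in I(p)$. Write $G=G(0,y)+\sum x_ig_i$, take the $x_ig_i$ as new coordinates, and apply the Morse lemma. This gives
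\[
G=\sum_{i\in I(p)}x_i+Q(y)
\]
with $Q$ a non-degenerate quadratic form.

By Remark \ref{rmk:rel} we may take the collars to be standard in these charts, and make $L_0$ cylindrical by a Hamiltonian diffeomorphism which is trivial there and which we apply to both Lagrangians. Now apply Lemma \ref{lem:lag}(i) to $L_1$ alone. In the charts we can take $H_t=\pm x_i$. For small $\varepsilon$ no intersections are created outside the charts, and inside them $G$ becomes
\[
G=\sum_{i\in I(p)}\gamma_i(x_i)+Q(y),
\]
where $\gamma_i=0$ on a small interval $[-b_i,b_i]$ and $\gamma_i'>0$ elsewhere. So $L_0\cap L_1$ is now a disjoint union of boxes $B_p=\prod_i[-b_i,b_i]\times\{0\}$.

\emph{Floer datum.} Choose the neighbourhood of $L_1$ in Lemma \ref{lem:lag}(iii) to be given by fibre translation near the boxes, and a truncation with the $h_i$ constant there. Choose a small tilt which near $B_p$ is $\sum_i f_i(x_i)$. Here $f_i$ is even and increases with $\abs{x_i}$ on $W$, and $\gamma_i+f_i$ is Morse. The generators are then the critical points of $F=G+f$ near the boxes. Take $J$ to be a small generic perturbation of a structure which is standard and split near the boxes.

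\emph{Strips of low energy.} There is $\hbar>0$, independent of the small tilt, such that a strip of energy less than $\hbar$ stays near one box. Indeed, by the mean value inequality each path $u(s,\cdot)$ is then short, and hence close to $L_0\cap L_1$. The energy of such a strip is the difference of the values of $F$ at its ends, and these values tend to $0$ with the tilt. Replace each generator $q$ by $T^{F(q)}q$. The differential is then defined over $\Lambda_0$, and its reduction counts the strips near the boxes.

For the split structure, these strips are products of strips in the factors, and they are constant in the factor belonging to $Q$. They are regular, so their count survives the perturbation. The reduction of $\cA$ near $B_p$ is therefore $\bigotimes_{i\in I(p)}C_i$, up to a shift. Here $C_i$ is generated by the critical points of $\gamma_i+f_i$ on the interval obtained by identifying the two wall points. Its differential sends each minimum to the adjacent maxima, with signs. The derivative of $\gamma_i+f_i$ is positive at both ends of the interval, so $C_i$ is acyclic.

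Passing to $\cA_I$ kills this complex unless $I\subset I(p)$. If $I\subset I(p)$, it replaces each $C_i$ with $i\in I$ by its quotient of rank one. The result is acyclic unless $I=I(p)$, in which case it has rank one. The algebraic fact above completes the proof.
\end{proof}

The next theorem extends the symmetry which \cite{KL25} proves for surfaces by a case analysis.

\begin{thm}\label{thm:dual}
If $\chr\Bbbk=2$, then $HF(L_0,L_1)\cong HF(L_1,L_0)^\vee$ for all $\nu$-monotone $L_0,L_1$.
\end{thm}

\begin{proof}
We may assume that $L_0,L_1$ are transverse in $M$. Indeed, replace $L_1$ by the graph of $dg$ for a small smooth $g$. Transversality at a point of $Z_I^\circ$ means transversality within the symplectic leaf, together with the condition that each $\partial g/\partial x_i$, $i\in I$, avoids one value. This can be arranged by descending induction on $\abs I$.

Now use the set-up of the previous proof. Near the boxes the neighbourhoods of $L_0$ and $L_1$ have the same fibres, and elsewhere they are disjoint. So one truncation fits both. Tilt $L_0$ in the same way as $L_1$ to get a Floer datum for $(L_1,L_0)$. The previous proof applies to it with $-G$ in place of $G$. Let $S$ be the strip with two incoming ends carrying these two Floer data, with this fixed truncation and with $Y$ small.

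Fix $I$, and consider the solutions in $W$ of the leafwise problem for $I$ on $S$. Let $z_0$ be an interior point of $S$, and suppose that a solution lies on some further walls $j$. By Lemma \ref{lem:reg}, the corresponding functions $u\mapsto\rho_j(u(z_0))$ are part of a coordinate system on the space of nearby solutions. By Proposition \ref{prop:wall}, the solutions in $W$ are those on which these functions are non-positive. So isolated solutions lie on no further wall. The one-dimensional spaces have broken ends, and in addition boundary points which lie on exactly one further wall.

Regard elements of $\cA_I$ as reflection-invariant functions on the generators lying on the walls in $I$. Define $B\colon\cA_I(L_0,L_1)\otimes\cA_I(L_1,L_0)\to\Lambda$ by
\[
B(c,c')=\sum_u T^{E(u)}\,c(u(+\infty))\,c'(u(-\infty)),
\]
where $u$ runs over the isolated solutions modulo the free action of the $\sigma_i$, $i\in I$. The additional boundary points on the $j$-th wall come in pairs $u,\sigma_ju$ of equal weight, and cancel in characteristic two. So $B$ induces a chain map $\cA_I(L_0,L_1)\to\cA_I(L_1,L_0)^\vee$.

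After the same rescaling as before, this map is defined over $\Lambda_0$, and its reduction is a sum of maps between the local complexes of the boxes. For $I(p)\neq I$ both local complexes are acyclic. For $I(p)=I$ both have rank one, and the leafwise problem near $p$ has the fixed boundary conditions $\Rnum^{n-\abs I}$ and $\gr(-dQ)$. For $Y=0$ its only solution is constant and regular, so the count is $1$ for small $Y$. The reduction is thus a quasi-isomorphism, and so is the map itself. Summing over $I$ proves the theorem.
\end{proof}

\subsection{Surfaces}

Let $M$ be an oriented surface, let $Z$ be smooth, and let $\Bbbk=\Znum_2$. We recall the complex of \cite{KL25}. The second curve is perturbed by an admissible Hamiltonian, which prescribes the side on which it leaves the first curve at each common point in $Z$. All intersection points are generators. The differential counts immersed lunes with convex corners in $X$ which preserve the orientation given by $\omega$. A lune may meet $Z$ only by being pinched at a common point of the two curves, and is then called a crossing lune. The generators in $Z$ span a summand with zero differential.

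\begin{prop}\label{prop:surf}
Let $L_0,L_1$ be cylindrical embedded circles which both meet $Z$. The matrix entries of $\mu^1$ on $\cF(L_0,L_1)$ are finite sums. Setting $T=1$ gives the complex of \cite{KL25} for $L_0$ and a curve in admissible position which is isotopic to $L_1$ relative to $Z$.
\end{prop}

\begin{proof}
On a surface we may take $J$ independent of $t$, and isolated strips correspond to immersed lunes with convex corners; see \cite{dSRS14} and \cite[Section 13]{Sei08}. The components of $X$ are aspherical and those of $L_0\cap X$ and $L_1\cap X$ are intervals. So all strips with given ends have the same area, and the sums are finite.

Each $q\in L_0\cap L_1\cap Z$ gives two wall generators $q_+,q_-$, one on each side of $Z$, and there are no other wall generators. Thus $\cF(L_0,L_1)$ has a basis consisting of the interior generators, the sums $q_++q_-$, and the elements $(q_++q_-)\epsilon$. The last of these span a summand with zero differential.

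Close up $L_1^f\cap W$ to a circle near $L_1$ by arcs through the points of $L_1\cap Z$. Near $q$, let the new curve cross $L_0$ at one wall point, say $q_+$, cross it again at $q$, and pass beside $q_-$ without meeting $L_0$. The two choices of $q_+$ give the two possible positions at $q$, and we take the admissible one. Match $q_++q_-$ with $q_+$, and $(q_++q_-)\epsilon$ with $q$. This is a bijection of bases.

Between the two curves there is now a thin region from $q_+$ to $q$, and another from $q$ past $q_-$. Every other region cut out by the curves in $M\setminus W$ contains an interval of $Z$, so no lune covers it. A lune which covers one of the two thin regions at $q$ must cross $Z$ at $q$ and cover the other. It then has a corner at $q_+$, opposite to the thin sector of $W$ at that point. By Proposition \ref{prop:wall} that sector is an incoming corner, and so is the opposite one. In particular the lune crosses $Z$ only once.

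Removing the two thin regions gives a lune in $W$ starting at $q_-$, and this operation is reversible. All other lunes already lie in $W$. So the lunes starting at $q_+$ correspond to the lunes in $W$ starting at $q_+$ or at $q_-$, and the differentials agree.
\end{proof}

\begin{rmk}
The invariance under arbitrary isotopies fixing $Z$ in \cite{KL25} concerns this specialisation $T=1$. Over $\Lambda$ we claim only Hamiltonian invariance.
\end{rmk}

\section{Outlook}

We have not treated Lagrangians for which disc bubbling contributes. Some hypothesis or correction is needed for these already when $Z=\emptyset$, since the differential need not square to zero. A theory with bounding cochains would require virtual perturbations which respect Proposition \ref{prop:wall}. We have also proved duality only in characteristic two. In other characteristics we expect it to involve a twist by the normal line bundles of the $Z_i$.

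\end{document}
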